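\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\vc u}
\newcommand{\tu}{\tilde{\vc u}}
\newcommand{\vv}{\vc v}
\newcommand{\vw}{\vc w}
\newcommand{\vm}{\vc m}
\newcommand{\va}{\vc a}
\newcommand{\vj}{\vc j}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\obst}{\mathcal O}
\newcommand{\St}{\mathbb S}
\newcommand{\cA}{\mathcal A}
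\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[A short proof of the compressible Darcy limit]{A short proof of the quantitative Darcy limit for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ofer, Ne\v casov\'a, and Oschmann obtained a convergence rate for the homogenization of the compressible Navier--Stokes equations (NSE) in a domain with periodic holes whose size is comparable to their distance. We give a shorter proof of their theorem. In the relative energy inequality we use test functions that solve the continuity equation up to an error which is small in $L^2$. No extension or decomposition of the pressure is then needed, and one argument covers both the torus and bounded domains. The proof requires only a Lipschitz solution of the limit system and gives better rates.
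\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a viscous fluid moves through a dense array of obstacles, the drag outweighs inertia and the mean flow obeys Darcy's law. For incompressible fluids this was proved by Tartar \cite{Tartar}, and Allaire \cite{Allaire} determined how the limit depends on the size of the obstacles. Error estimates for the Stokes equations are due to Maru\v si\'c-Paloka and Mikeli\'c \cite{MPM}, Shen \cite{Shen}, and Lozinski \cite{Lozinski}, among others.

For compressible fluids, Masmoudi \cite{Masmoudi} showed by compactness that the limit density solves a porous medium equation. Further qualitative results are \cite{FNT} for heat conducting fluids and \cite{GBNN} for a wider range of adiabatic exponents. A convergence rate was found by H\"ofer, Ne\v casov\'a, and Oschmann \cite{HNO}, who used the relative energy inequality together with a fine decomposition of the pressure. Our aim is to show that their theorem follows from the relative energy inequality without any information on the pressure, once the test functions are chosen to respect the conservation of mass.

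\subsection{Setting}
We work in the setting of \cite{HNO}. The set $\Omega$ is a smooth bounded domain of $\R^3$ or the torus $\mathbb T^3=\R^3/\Z^3$. In the second case $(2\eps)^{-1}$ is an integer. The reference hole $\obst\Subset B_1$ is closed and simply connected, has smooth boundary, contains $0$ in its interior, and $B_1\setminus\obst$ is connected. We put $Q=(-1,1)^3$ and $Y=Q\setminus\obst$, and we write $\theta=|Y|/|Q|$ for the porosity. For $i\in\Z^3$ let $Q_i$, $Y_i$, $\obst_i$ be the images of $Q$, $Y$, $\obst$ under $y\mapsto\eps(2i+y)$. (A shifted mesh is covered by translating $\Omega$.) The fluid occupies
\[
 \Oe=\Omega\setminus\bigcup_{i\in\cI}\obst_i,\qquad \cI=\{i:Q_i\subset\Omega\}.
\]
In $(0,T)\times\Oe$ we consider
\begin{equation}\label{NSE}
\left\{\begin{aligned}
 \partial_t\rho_\eps+\dv(\rho_\eps\vu_\eps)&=0,\\
 \eps^\lambda\big(\partial_t(\rho_\eps\vu_\eps)+\dv(\rho_\eps\vu_\eps\otimes\vu_\eps)\big)-\eps^2\dv\St(\nabla\vu_\eps)+\nabla p(\rho_\eps)&=\rho_\eps\vc f,
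\end{aligned}\right.
\end{equation}
with $\vu_\eps=0$ on $\partial\Oe$, initial density $\rho_{\eps0}$, and initial momentum $\rho_{\eps0}\vu_{\eps0}$. The stress is $\St(A)=A+A^T+(\eta-\frac23)\Tr(A)\Id$ with $\eta\ge0$. The pressure $p\in C([0,\infty))\cap C^2((0,\infty))$ obeys
\begin{equation}\label{p}
 p(0)=0,\qquad p'>0\ \text{ on }(0,\infty),\qquad \lim_{s\to\infty}s^{1-\gamma}p'(s)=p_\infty>0,
\end{equation}
where $\gamma\ge2$. The limit system is
\begin{equation}\label{Darcy}
 \theta\partial_t\rho+\dv(\rho\vu)=0,\qquad \cK^{-1}\vu+\nabla p(\rho)=\rho\vc f\qquad\text{in }(0,T)\times\Omega,
\end{equation}
with $\rho\vu\cdot\vc n=0$ on $\partial\Omega$ and $\rho(0,\cdot)=\rho_0$.

To define $\cK$, let $(\vc W_k,q_k)$, $k=1,2,3$, be the $Q$-periodic solution of $-\Delta\vc W_k+\nabla q_k=\vc e_k$, $\dv\vc W_k=0$ in $Y$, with $\vc W_k=0$ on $\obst$. These functions are smooth in the fluid up to $\partial\obst$, and the matrix $\cK=\fint_Q(\vc W_1,\vc W_2,\vc W_3)\dd y$ is symmetric and positive definite \cite[Chapter 7]{SP}. Taking linear combinations, we get a periodic Lipschitz matrix field $V=(\vc V_1,\vc V_2,\vc V_3)$ and periodic pressures $P_k$ with
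\begin{equation}\label{cell}
 -\Delta\vc V_k+\nabla P_k=\cK^{-1}\vc e_k\ \text{ in }Y,\quad \dv\vc V_k=0\ \text{ in }\R^3,\quad V=0\ \text{ on }\obst,\quad \fint_QV\dd y=\Id.
\end{equation}

\begin{thm}[Informal version of Theorem \ref{main}]
Let $\gamma\ge2$ and $\lambda>1+3/\gamma$. If \eqref{Darcy} has a Lipschitz solution without vacuum, then its squared distance to any weak solution of \eqref{NSE} with bounded initial energy is at most a constant times the sum of the initial error and $\eps+\eps^{2\lambda-2}$.
\end{thm}

\subsection{Elements of the proof}
If the relative energy inequality is applied with a test density $r$ and a test velocity $\vw$, its remainder contains the term
\begin{equation}\label{key}
 \int_\Oe\frac{p'(r)}{r}\,(r-\rho_\eps)\,\big(\partial_tr+\dv(r\vw)\big)\dd x.
\end{equation}
For the two-scale velocity $\vw=V(x/\eps)\vu$, the last factor has size one and is small only in a weak norm. One then needs regularity of $p(\rho_\eps)$ to estimate \eqref{key}, and this is the main difficulty in \cite{HNO}.

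We instead construct the mass flux $\vj=r\vw$ so that $\partial_tr+\dv\vj$ is small in $L^2$. Then the Cauchy--Schwarz inequality suffices for \eqref{key}. Starting from $V(x/\eps)\rho\vu$, we adjust the flux through each cell face to that of $\rho\vu$, and we correct the divergence inside each cell (Lemma \ref{lift}). What is left of $\partial_t\rho+\dv\vj$ in $Y_i$ is the time derivative of
\[
 \alpha=\fint_{Y_i}\rho\dd x-\fint_{Q_i}\rho\dd x.
\]
For smooth $\rho$ this is $O(\eps)$, and the construction is finished. However, $\vc f$ is merely bounded, so $\rho$ may be no better than Lipschitz. We therefore subtract from the test density an average of $\alpha$ on the scale $\sqrt\eps$, and write the rest of $\partial_t\alpha$ as the divergence of a small flux (Lemma \ref{spread}).

\subsection{Comparison with previous results and open problems}
To our knowledge, the proof in \cite{HNO} is the only earlier one. We refer throughout to its arXiv version of March 2024. From it we keep the relative energy framework, the first order pressure corrector in the test density, and a continuity argument for the inertial term. We do not use its uniform a priori bounds, its extension and eight-term decomposition of the pressure, or its boundary corrector built from a vector potential. The error terms are estimated once, for both geometries and all $\gamma\ge2$. Besides the cell problem, we quote only the relative energy inequality, Bogovski\u\i's operator on the fixed domain $Y$, and standard Sobolev space inequalities.

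The devices we combine have a history. Lattanzio and Tzavaras \cite{LT} treat the high-friction limit of the Euler equations with a comparison pair that solves the continuity equation exactly. Correcting a divergence cell by cell goes back to Tartar \cite{Tartar}. Such corrections are common in error estimates for incompressible flows, see \cite{MPM,Shen} and, with relative energies, \cite{PW}. Matching face fluxes by bump functions is the finite element construction of Bernardi and Raugel \cite{BR}. Closest to our treatment of the cells and of the boundary is Lozinski's work \cite{Lozinski} on the steady Stokes equations, which uses cell means, face fluxes, and a cut-off of the Darcy velocity in a layer of width $\eps$.

We do not address $\gamma<2$ or holes much smaller than their distance, and we prove no lower bounds for the error.

\subsection{Structure of the paper}
Section \ref{sec:main} contains the notion of solution and the main result. Section \ref{sec:aux} provides the auxiliary lemmas, and Section \ref{sec:proof} the proof. In Section \ref{sec:torus} we note a better rate for more regular densities on the torus.

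\medskip\noindent\textbf{Notation:}
Both $a\ls b$ and $a=O(b)$ stand for $|a|\le Cb$, where $C$ may depend on $\Omega,\obst,T,\lambda,\eta,p,\vc f,\rho,\vu$, but not on $\eps$, on the cell, or on the solution of \eqref{NSE}. The index $k$ is summed when repeated. For periodic $g$ we write $g^\eps(x)=g(x/\eps)$. Functions on $\mathbb T^3$ are identified with periodic functions on $\R^3$, and cells are then counted modulo the period. The density $\rho_\eps$ and all fields vanishing on $\partial\Oe$ are extended by zero. Finally,
\[
 \|g\|_{q,i}=|Q_i|^{-1/q}\|g\|_{L^q(Q_i)},\qquad F(s|r)=F(s)-F(r)-F'(r)(s-r).
\]

\section{Weak solutions and statement of the main result}\label{sec:main}

\subsection{Weak solutions}
Let $H(s)=s\int_1^sz^{-2}p(z)\dd z$ be the pressure potential, so that $sH'-H=p$ and $sH''=p'$. The data satisfy $0\le\rho_{\eps0}\in L^\gamma(\Oe)$ and $\rho_{\eps0}|\vu_{\eps0}|^2\in L^1(\Oe)$.

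\begin{defi}
A \emph{finite energy weak solution} of \eqref{NSE} is a pair $\rho_\eps\ge0$, $\vu_\eps\in L^2(0,T;W^{1,2}_0(\Oe))$ with the following properties.
\begin{itemize}
\item The functions $\rho_\eps$ and $\rho_\eps\vu_\eps$ are weakly continuous in time with values in $L^\gamma(\Oe)$ and $L^{2\gamma/(\gamma+1)}(\Oe)$, and they attain the initial data.
\item The equations \eqref{NSE} hold in the sense of distributions, the first one also after extension by zero.
\item For almost every $\tau\in(0,T)$,
\[
 \Big[\int_\Oe\tfrac12\eps^\lambda\rho_\eps|\vu_\eps|^2+H(\rho_\eps)\dd x\Big]_{t=0}^{t=\tau}+\eps^2\int_0^\tau\!\!\int_\Oe\St(\nabla\vu_\eps):\nabla\vu_\eps\dd x\dd t\le\int_0^\tau\!\!\int_\Oe\rho_\eps\vc f\cdot\vu_\eps\dd x\dd t.
\]
\end{itemize}
\end{defi}
This class contains the renormalized solutions considered in \cite{HNO}. For existence see \cite{Lions,FNP}.

\subsection{Relative energy}
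Given test functions $r>0$ and $\vw$, set
\[
 \vv=\vu_\eps-\vw,\qquad E(t)=\int_\Oe\tfrac12\eps^\lambda\rho_\eps|\vv|^2+H(\rho_\eps|r)\dd x,\qquad D(t)=\eps^2\int_\Oe|\nabla\vv|^2\dd x,
\]
where $E(0)$ is computed from the initial data. Suppose that $r,\vw$ are smooth on $[0,T]\times\overline{\Oe}$ and $\vw=0$ on $\partial\Oe$. By Feireisl, Jin, and Novotn\'y \cite{FJN}, every finite energy weak solution satisfies, for almost every $\tau$,
\begin{equation}\label{REI}
 E(\tau)+\eps^2\int_0^\tau\!\!\int_\Oe\St(\nabla\vv):\nabla\vv\dd x\dd t\le E(0)+\int_0^\tau\mathcal R\dd t,
\end{equation}
where
\begin{equation}\label{R}
\begin{aligned}
 \mathcal R={}&\int_\Oe\rho_\eps\vc f\cdot\vv-\eps^2\St(\nabla\vw):\nabla\vv-\eps^\lambda\rho_\eps\big(\partial_t\vw+(\vu_\eps\cdot\nabla)\vw\big)\cdot\vv\dd x\\
 &+\int_\Oe(r-\rho_\eps)\partial_tH'(r)+(r\vw-\rho_\eps\vu_\eps)\cdot\nabla H'(r)-\big(p(\rho_\eps)-p(r)\big)\dv\vw\dd x.
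\end{aligned}
\end{equation}
In either geometry, this is the energy inequality combined with the momentum equation tested with $\vw$ and the continuity equation tested with $\frac12\eps^\lambda|\vw|^2-H'(r)$. For $\vc g,\vc h\in W_0^{1,2}(\Oe)$, integration by parts gives
\begin{equation}\label{Korn}
 \int_\Oe\St(\nabla\vc g):\nabla\vc h\dd x=\int_\Oe\nabla\vc g:\nabla\vc h+(\eta+\tfrac13)\dv\vc g\,\dv\vc h\dd x.
\end{equation}
Hence the dissipation in \eqref{REI} is at least $\int_0^\tau D\dd t$.

\begin{rem}\label{adm}
Inequality \eqref{REI} remains true if $r$ is Lipschitz with $\inf r>0$ and
\[
 \vw\in L^\infty(0,T;W_0^{1,6}(\Oe))\cap W^{1,\infty}(0,T;L^6(\Oe)),\qquad \dv\vw\in L^\infty((0,T)\times\Oe).
\]
Indeed, such a field $\vw$ is continuous. Split it by a partition of unity, shift the boundary pieces into $\Oe$, reflect in time, and mollify. The approximations converge uniformly and in $W^{1,6}((0,T)\times\Oe)$, and they stay bounded in the norms above. Approximate $r$ by mollifying a Lipschitz extension. Since $\gamma\ge2$, we have $\rho_\eps(1+|\vu_\eps|^2)\in L^1(0,T;L^{6/5}(\Oe))$, and $p(\rho_\eps)$ is integrable. So every term of \eqref{REI} passes to the limit.
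\end{rem}

\subsection{Main result}
We measure the initial error by
\[
 \cE_\eps=\int_\Oe H(\rho_{\eps0}|\rho_0)+\eps^\lambda\rho_{\eps0}|\vu_{\eps0}|^2\dd x.
\]

\begin{thm}\label{main}
Let $\Omega$ be $\mathbb T^3$ or a smooth bounded domain, $T>0$, $\gamma\ge2$, $\lambda>1$, and $\vc f\in L^\infty((0,T)\times\Omega)$. Let $\rho,\vu\in W^{1,\infty}((0,T)\times\Omega)$ solve \eqref{Darcy} with $\inf\rho>0$. Put
\[
 \beta=\min\{1,2\lambda-2\},\qquad \kappa=\gamma(\lambda-1)-3.
\]
There are $\eps_0,\delta_0,C>0$ with the following property. If $\eps<\eps_0$ and
\begin{equation}\label{small}
 \eps^\kappa(\cE_\eps+\eps^\beta)\le\delta_0,
\end{equation}
then every finite energy weak solution of \eqref{NSE} satisfies
\begin{equation}\label{est}
\begin{aligned}
 \|\rho_\eps-\rho\|^2_{L^\infty(0,T;L^2(\Oe))}&+\|\vu_\eps-\vu\|^2_{L^2(0,T;W^{-1,2}(\Omega))}\\
 &+\|\vu_\eps-V^\eps\vu\|^2_{L^2((0,T)\times\Omega)}\le C(\cE_\eps+\eps^\beta).
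\end{aligned}
\end{equation}
\end{thm}

The main theorem of \cite{HNO} is the following consequence. It is stated there under further regularity assumptions on $\vu$.

\begin{cor}\label{HNO}
Let $\Omega,T,\gamma,\vc f,\rho,\vu$ be as above, and let $\eps^\lambda\|\rho_{\eps0}|\vu_{\eps0}|^2\|_{L^1(\Oe)}+\|\rho_{\eps0}\|_{L^\gamma(\Oe)}$ be bounded uniformly in $\eps$. Put $\beta'=\min\{b,2\lambda-2,\lambda-3/\gamma\}$, where $b=1$ on the torus and $b=\frac12$ in a bounded domain. Assume one of the following:
\begin{enumerate}
\item[(a)] $\gamma\ge3$ and $\lambda>1+3/\gamma$;
\item[(b)] $2\le\gamma<3$, $\lambda>\frac53+\frac1\gamma$, and $\eps^{2\lambda-5}(\cE_\eps+\eps^{\beta'})\le\delta_0$.
\end{enumerate}
Then, for all small $\eps$, estimate \eqref{est} holds with $\beta'$ in place of $\beta$.
\end{cor}

\begin{proof}
As $\beta\ge\beta'$, we only have to check \eqref{small}. In case (a), $\kappa>0$ and $\cE_\eps$ is bounded, because $|H(s)|\ls1+s^\gamma$. In case (b), use $\kappa\ge2\lambda-5$.
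\end{proof}

\begin{rem}
(i) If $\cE_\eps\ls\eps^\beta$, then \eqref{small} holds for small $\eps$ whenever $\lambda>1+\max\{\frac2\gamma,\frac3{\gamma+2}\}$.

(ii) The exponents suggested as optimal in \cite{HNO} are $1$ in bounded domains and $2$ on the torus. Theorem \ref{main} gives the first for $\lambda\ge\frac32$. Proposition \ref{torus} gives the second for $\lambda\ge2$ if $\nabla\partial_t\rho\in L^2$.
\end{rem}

\section{Auxiliary estimates}\label{sec:aux}

\subsection{Bounds by the energy and the dissipation}
A field $\vv\in W_0^{1,2}(\Oe)$ vanishes on a fixed fraction of the threefold enlargement of every cell, namely in a hole or outside $\Omega$. This gives the Poincar\'e inequality $\|\vv\|_{L^2}\ls\eps\|\nabla\vv\|_{L^2}$ of \cite{Tartar}. Together with the rescaled Sobolev inequality $\|\vv\|_{6,i}\ls\|\vv\|_{2,i}+\eps\|\nabla\vv\|_{2,i}$, it yields
\begin{equation}\label{Poinc}
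 \|\vv\|_{L^2(\Oe)}^2\le\sum_i|Q_i|\,\|\vv\|_{6,i}^2\ls\eps^2\|\nabla\vv\|^2_{L^2(\Oe)}.
\end{equation}
Next, for $r$ in a fixed interval $[r_1,r_2]\subset(0,\infty)$ and all $s\ge0$,
\begin{equation}\label{coerc}
 (s-r)^2+|p(s|r)|\ls H(s|r),\qquad s^\gamma\ls1+H(s|r).
\end{equation}
For $s\in[r_1/2,2r_2]$ this follows from Taylor's formula and $H''>0$. For all other $s$ we have $1+s^\gamma\ls H(s|r)$, since $H$ is strictly convex and $s^{2-\gamma}H''(s)\to p_\infty$. The left-hand sides in \eqref{coerc} are $O(1+s^\gamma)$ by \eqref{p} and $\gamma\ge2$.

\subsection{Two lemmas on the divergence}
We use Bogovski\u\i's operator on the Lipschitz domain $Y$, see \cite{GHH} or \cite[Theorem 10.11]{FN}. It is a linear map $\mathcal B$ from the functions $g\in L^6(Y)$ of mean zero to $W_0^{1,6}(Y)$ such that
\[
 \dv\mathcal Bg=g,\qquad\|\mathcal Bg\|_{W^{1,6}(Y)}\ls\|g\|_{L^6(Y)},\qquad\|\mathcal Bg\|_{L^6(Y)}\ls\|g\|_{[W^{1,6/5}(Y)]'}.
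\]
If $g=\dv\vc g-\fint_Y\dv\vc g$ for a Lipschitz field $\vc g$, the last norm is $O(\|\vc g\|_{L^\infty})$ by integration by parts and the trace inequality. We rescale and use $W^{1,6}(Y)\subset L^\infty(Y)$. This gives linear maps $\cT_i$ from Lipschitz fields on $Q_i$ to $W_0^{1,6}(Y_i)$ with
\begin{equation}\label{T}
\begin{gathered}
 \dv\cT_i\vc g=\dv\vc g-\fint_{Y_i}\dv\vc g\dd x\quad\text{in }Y_i,\\
 \|\cT_i\vc g\|_{\infty,i}+\eps\|\nabla\cT_i\vc g\|_{6,i}\ls\eps\|\dv\vc g\|_{\infty,i},\qquad\|\cT_i\vc g\|_{6,i}\ls\|\vc g\|_{\infty,i}.
\end{gathered}
\end{equation}
The first lemma turns a flux $\vm+\va$ in $\Omega$ into a flux in $\Oe$. In the application $\va$ is small.

\begin{lem}\label{lift}
Let $\vm$ be a Lipschitz field and $\va$ a continuous field with bounded divergence, both vanishing on every cell $Q_i$ with $i\notin\cI$. There is a field $\vj=\mathcal L(\vm,\va)\in W_0^{1,6}(\Oe)$, linear in $(\vm,\va)$ and vanishing on the same cells, such that for $i\in\cI$
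\begin{gather}
 \theta\dv\vj=\dv\vm-\fint_{Y_i}\dv\vm\dd x+\fint_{Q_i}\dv(\vm+\va)\dd x\quad\text{in }Y_i,\label{L1}\\
 \|\vj-V^\eps\vm\|_{\infty,i}+\eps\|\nabla(\vj-V^\eps\vm)\|_{6,i}\ls\eps\|\nabla\vm\|_{\infty,i}+\|\va\|_{\infty,i},\label{L2}\\
 \|\vj\|_{6,i}\ls\|\vm\|_{\infty,i}+\|\va\|_{\infty,i}.\label{L3}
\end{gather}
\end{lem}

\begin{proof}
For each face $\Gamma$ of the mesh fix a unit normal $\vc n_\Gamma$. Let $b_\Gamma$ be a smooth bump at the center of $\Gamma$ whose support meets no hole and no other face, with $\fint_\Gamma b_\Gamma\dd S=1$ and $|b_\Gamma|+\eps|\nabla b_\Gamma|\ls1$. Define
\begin{gather*}
 c_\Gamma=\fint_\Gamma(\vm+\va-V^\eps\vm)\cdot\vc n_\Gamma\dd S,\\
 \vj_0=V^\eps\vm+\sum_\Gamma c_\Gamma b_\Gamma\vc n_\Gamma,\qquad
 \vj=\vj_0+\sum_{i\in\cI}\cT_i(\theta^{-1}\vm-\vj_0).
\end{gather*}
The Lipschitz field $\vj_0$ vanishes on the holes and on the cells with $i\notin\cI$, and it has the same flux as $\vm+\va$ through every face. Hence $\vj\in W_0^{1,6}(\Oe)$ and $\theta\fint_{Y_i}\dv\vj_0=\fint_{Q_i}\dv(\vm+\va)$. With \eqref{T}, this gives \eqref{L1}.

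For $\xi\in\R^3$ the field $V\xi$ is periodic and solenoidal, so its flux is the same through all sections of $Q$ parallel to a given face. Its mean over $Q$ is $\xi$, and therefore $\fint_\Gamma(\xi-V^\eps\xi)\cdot\vc n_\Gamma\dd S=0$. Thus $c_\Gamma$ does not change if we subtract a constant from $\vm$. For the faces of $Q_i$ we conclude that
\[
 |c_\Gamma|\ls\min\big\{\eps\|\nabla\vm\|_{\infty,i},\|\vm\|_{\infty,i}\big\}+\|\va\|_{\infty,i}.
\]
Since $\dv(V^\eps\vm)=\vc V_k^\eps\cdot\nabla m_k$, the bounds \eqref{L2} and \eqref{L3} now follow from \eqref{T}.
\end{proof}

Let $d(x)=\dist(x,\R^3\setminus\Omega)$ if $\Omega$ is a bounded domain, and $d\equiv\infty$ on the torus. Cells have diameter less than $4\eps$, so those with $i\notin\cI$ lie in $\{d<4\eps\}$. All consistency errors will be bounded by the weight
\begin{equation}\label{omega}
 \omega=\sqrt\eps+\frac{\eps}{\eps+d},\qquad\text{which satisfies}\qquad\|\omega\|_{L^2(\Omega)}^2\ls\eps
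\end{equation}
because $|\{0<d<s\}|\ls s$. On $Q_i$ the weight is comparable to $\omega_i=\sup_{Q_i}\omega$.

\begin{lem}\label{spread}
Let $g\in L^\infty$ vanish on $\{d<8\eps\}$. There are a smooth function $\cM g$ and a continuous field $\cA g$, both linear in $g$ and vanishing on $\{d\le4\eps\}$, such that
\[
 \dv\cA g=g-\cM g,\qquad|\cM g|\ls\|g\|_{L^\infty},\qquad\eps|\nabla\cM g|+|\cA g|\ls\omega\|g\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Let $\vc k(y)=\psi(y)\,y/(4\pi|y|^3)$, where $\psi\in C_c^\infty(B_1)$ equals $1$ near $0$. Then $\dv\vc k$ is the Dirac mass at $0$ minus a function $\phi\in C_c^\infty(B_1)$. With $\ell=\min\{\sqrt\eps,d/2\}$, put
\[
 \cM g(x)=\int_{\R^3}\phi\Big(\frac{x-z}{\ell(z)}\Big)\frac{g(z)}{\ell(z)^3}\dd z,\qquad
 \cA g(x)=\int_{\R^3}\vc k\Big(\frac{x-z}{\ell(z)}\Big)\frac{g(z)}{\ell(z)^2}\dd z.
\]
Then $\dv\cA g=g-\cM g$. Only points $z$ with $d(z)\ge8\eps$ and $|x-z|<\ell(z)$ contribute. For these, $d(x)>4\eps$ and $\frac12\ell(z)\le\ell(x)\le\frac32\ell(z)$. Hence $|\cM g|+\ell|\nabla\cM g|\ls\|g\|_{L^\infty}$, and we note that $\eps/\ell\ls\omega$ on $\{d>4\eps\}$. The kernel of $\cA$ is continuous in $x\ne z$, is $O(|x-z|^{-2})$, and vanishes for $|x-z|\ge\sqrt\eps$. So $\cA g$ is continuous and $|\cA g|\ls\sqrt\eps\,\|g\|_{L^\infty}$.
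\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The test functions}
We cut off the limit velocity by setting
\[
 \tu=\chi\vu,\qquad\vm=\rho\tu,\qquad\chi=\min\{1,(d/\eps-4)_+\}.
\]
On the torus $\tu=\vu$. In both geometries,
\begin{equation}\label{cut}
 |\tu|+|\partial_t\tu|+|\dv\tu|\ls1,\qquad|\tu-\vu|+\eps|\nabla\tu|\ls\omega.
\end{equation}
Only the bound on the divergence needs an argument. Where $\nabla\chi(x)\ne0$, it equals $-\eps^{-1}\vc n(x')$, with $x'$ the nearest boundary point. Since $\vu(x')\cdot\vc n(x')=0$, we get $|\vu\cdot\nabla\chi|(x)\le\eps^{-1}|\vu(x)-\vu(x')|\ls1$.

Call $Q_i$ an \emph{inner cell} if $d\ge8\eps$ on $Q_i$. Let $\alpha=\fint_{Y_i}\rho\dd x-\fint_{Q_i}\rho\dd x$ on each inner cell $Q_i$, and $\alpha=0$ elsewhere. For every $t\in[0,T]$ define
\begin{equation}\label{test}
 r=\rho+\eps\frac{P_k^\eps\tilde u_k}{p'(\rho)}-\cM\alpha,\qquad\va=-\theta\cA\,\partial_t\alpha,\qquad\vj=\mathcal L(\vm,\va),\qquad\vw=\frac{\vj}{r}.
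\end{equation}

\begin{lem}\label{cons}
For small $\eps$, the pair $(r,\vw)$ is admissible in the sense of Remark \ref{adm}. Uniformly in time and in $i$,
\begin{gather}
 |r-\rho|\ls\eps,\qquad|\partial_tr|+|\nabla r|+|\vw|+|\dv\vw|\ls1\qquad\text{in }\Oe,\label{C1}\\
 \|\partial_t\vw\|_{6,i}+\|\nabla\vw\|_{6,i}\ls\eps^{-1},\qquad\|\vw-V^\eps\vu\|_{L^2(\Omega)}\ls\|\omega\|_{L^2(\Omega)},\label{C2}\\
 |\partial_tr+\dv(r\vw)|\ls\omega\qquad\text{in }\Oe.\label{C3}
\end{gather}
Moreover, for all $\vv\in W_0^{1,2}(\Oe)$,
\begin{equation}\label{C4}
 \Big|\int_\Oe\big(r\vc f-\nabla p(r)\big)\cdot\vv-\eps^2\St(\nabla\vw):\nabla\vv\dd x\Big|\ls\|\omega\|_{L^2(\Omega)}\;\eps\|\nabla\vv\|_{L^2(\Oe)}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: bounds.} On an inner cell we have $\vm=\rho\vu$, so \eqref{Darcy} gives
\begin{equation}\label{alpha}
 \theta\partial_t\alpha=\fint_{Q_i}\dv\vm\dd x-\fint_{Y_i}\dv\vm\dd x.
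\end{equation}
Since $\rho$ is Lipschitz, $|\alpha|\ls\eps$ and $|\partial_t\alpha|\ls1$. Writing the right-hand side of \eqref{alpha} in terms of surface integrals of $\vm$, we also see that $|\partial_t^2\alpha|\ls\eps^{-1}$. Lemma \ref{spread} and \eqref{cut} now give the bounds on $r$ in \eqref{C1}, together with
\begin{equation}\label{gradr}
 \nabla r=\nabla\rho+\frac{\tilde u_k(\nabla P_k)^\eps}{p'(\rho)}+O(\omega),\qquad|\va|+\eps|\partial_t\va|\ls\omega,\qquad|\dv\va|\ls1.
\end{equation}
In particular, for small $\eps$ the values of $r$ lie in a fixed compact subset of $(0,\infty)$.

The fields $\vm$ and $\va$ vanish on $\{d\le4\eps\}$, so Lemma \ref{lift} applies. By \eqref{L1} and \eqref{cut}, $|\dv\vj|\ls1$. The right-hand side of \eqref{L2} is $O(\omega_i)$. By linearity, \eqref{L3} applies to difference quotients in time and gives $\|\partial_t\vj\|_{6,i}\ls\eps^{-1}$. Put $\Sigma=\tilde u_k(\nabla\vc V_k)^\eps$. From
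\[
 \vw-V^\eps\tu=\frac{\vj-V^\eps\vm}{r}+\frac{\rho-r}{r}\,V^\eps\tu,\qquad\eps\nabla(V^\eps\tu)=\Sigma+O(\omega),
\]
and the bounds on $r$, we obtain
\begin{equation}\label{close}
 \|\vw-V^\eps\tu\|_{\infty,i}+\|\eps\nabla\vw-\Sigma\|_{6,i}\ls\omega_i\qquad(i\in\cI).
\end{equation}
On the other cells $\vw$, $\tu$, and $\Sigma$ vanish. Finally, $r\dv\vw=\dv\vj-\vw\cdot\nabla r$ and $r\partial_t\vw=\partial_t\vj-\vw\partial_tr$. This proves \eqref{C1}, \eqref{C2}, and admissibility.

\emph{Step 2: the continuity equation.} Let $Q_i$ be an inner cell. Into \eqref{L1} we insert $\dv\vm=-\theta\partial_t\rho$, identity \eqref{alpha}, and $\dv\va=\theta(\cM\partial_t\alpha-\partial_t\alpha)$. The two terms $\theta\partial_t\alpha$ cancel, so that $\dv\vj=-\partial_t\rho+\fint_{Q_i}\cM\partial_t\alpha\dd x$ in $Y_i$. Hence
\[
 \partial_tr+\dv\vj=\fint_{Q_i}\cM\partial_t\alpha\dd x-\cM\partial_t\alpha+O(\eps)=O(\omega),
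\]
because $\eps|\nabla\cM\partial_t\alpha|\ls\omega$. On the remaining cells $d<12\eps$ and thus $\omega\ge\frac1{13}$. There \eqref{C3} follows from \eqref{C1}.

\emph{Step 3: the momentum equation.} We have $p'(r)=p'(\rho)+O(\eps)$. Using \eqref{gradr}, Darcy's law, and the cell problem \eqref{cell}, we find in $\Oe$
\begin{align*}
 r\vc f-\nabla p(r)&=\cK^{-1}\tu-\tilde u_k(\nabla P_k)^\eps+O(\omega)\\
 &=-\tilde u_k(\Delta\vc V_k)^\eps+O(\omega)=-\eps\dv\Sigma+O(\omega).
\end{align*}
The field $\Sigma$ is Lipschitz in $\Oe$, since $\tu$ vanishes on the cells without a hole. Integrating by parts and using \eqref{Korn}, we see that the integral in \eqref{C4} equals
\[
 \int_\Oe\eps(\Sigma-\eps\nabla\vw):\nabla\vv-\eps^2(\eta+\tfrac13)\dv\vw\,\dv\vv+O(\omega)\cdot\vv\dd x.
\]
Now \eqref{C4} follows from \eqref{close}, from $\eps|\dv\vw|\ls\eps\le\omega$, and from \eqref{Poinc}.
\end{proof}

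\subsection{Rewriting the remainder}
We apply \eqref{REI} with the pair \eqref{test}. Since $r\vw-\rho_\eps\vu_\eps=(r-\rho_\eps)\vw-\rho_\eps\vv$ and $rH''(r)=p'(r)$, the second integrand in \eqref{R} equals
\[
 (r-\rho_\eps)H''(r)\big(\partial_tr+\dv(r\vw)\big)-p(\rho_\eps|r)\dv\vw-\rho_\eps\vv\cdot\nabla H'(r).
\]
With $r\nabla H'(r)=\nabla p(r)$, this gives $\mathcal R=I_1+\dots+I_5$, where
\begin{align*}
 I_1&=\int_\Oe\big(r\vc f-\nabla p(r)\big)\cdot\vv-\eps^2\St(\nabla\vw):\nabla\vv\dd x,\\
 I_2&=\int_\Oe(r-\rho_\eps)H''(r)\big(\partial_tr+\dv(r\vw)\big)\dd x,\\
 I_3&=\int_\Oe(\rho_\eps-r)\big(\vc f-\nabla H'(r)\big)\cdot\vv\dd x,\\
 I_4&=-\int_\Oe p(\rho_\eps|r)\dv\vw\dd x,\\
 I_5&=-\eps^\lambda\int_\Oe\rho_\eps\big(\partial_t\vw+(\vw\cdot\nabla)\vw+(\vv\cdot\nabla)\vw\big)\cdot\vv\dd x.
\end{align*}

\subsection{Estimate of the error terms}
Lemma \ref{cons}, combined with \eqref{Poinc} and \eqref{coerc}, gives
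\[
 |I_1|\ls\|\omega\|_{L^2(\Omega)}D^{1/2},\qquad|I_2|\ls\|\omega\|_{L^2(\Omega)}E^{1/2},\qquad|I_3|\ls E^{1/2}D^{1/2},\qquad|I_4|\ls E.
\]
For $I_5$ we use H\"older's inequality on each cell, then \eqref{C1}, \eqref{C2}, and \eqref{Poinc}:
\begin{align*}
 |I_5|&\ls\eps^{\lambda-1}\sum_i|Q_i|\,\|\rho_\eps\|_{2,i}\big(\|\vv\|_{6,i}+\|\vv\|_{6,i}^2\big)\\
 &\ls\eps^{\lambda-1}\Big(\|\rho_\eps\|_{L^2(\Oe)}D^{1/2}+\max_i\|\rho_\eps\|_{\gamma,i}\,D\Big).
\end{align*}
By \eqref{coerc}, $\|\rho_\eps\|_{L^2(\Oe)}^2\ls1+E$ and $\|\rho_\eps\|_{\gamma,i}^\gamma\ls1+\eps^{-3}E$. Therefore
\[
 |I_5|\ls\eps^{\lambda-1}(1+E)^{1/2}D^{1/2}+\big(\eps^{\lambda-1}+(\eps^\kappa E)^{1/\gamma}\big)D.
\]
By Young's inequality, \eqref{omega}, and $\lambda>1$, there is a constant $C_1$ such that for small $\eps$
\begin{equation}\label{Rest}
 \mathcal R\le C_1(E+\eps^\beta)+\Big(\frac14+C_1(\eps^\kappa E)^{1/\gamma}\Big)D.
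\end{equation}

\subsection{Conclusion}
We first bound $E(0)$. The identity
\[
 H(s|r)=H(s|\rho)+H(\rho|r)+\big(H'(\rho)-H'(r)\big)(s-\rho),
\]
together with \eqref{coerc} and $|r-\rho|\ls\eps$, shows that $H(s|r)\ls H(s|\rho)+\eps^2$. Moreover, $|\vw|\ls1$ and $\|\rho_{\eps0}\|_{L^1(\Oe)}\ls1+\cE_\eps$. Since $\beta\le\min\{2,2\lambda-2\}\le\lambda$, we get
\begin{equation}\label{E0}
 E(0)\ls\cE_\eps+\eps^2+\eps^\lambda\ls\cE_\eps+\eps^\beta.
\end{equation}

For fixed $\eps$, the function $E$ is essentially bounded and $D$ is integrable. Hence
\[
 G(\tau)=E(0)+C_1T\eps^\beta+\int_0^\tau C_1E+\Big(C_1(\eps^\kappa E)^{1/\gamma}-\frac14\Big)_+D\dd t
\]
is absolutely continuous. By \eqref{REI} and \eqref{Rest},
\[
 E(\tau)+\frac12\int_0^\tau D\dd t\le G(\tau)\qquad\text{for almost every }\tau.
\]
Put $c=(4C_1)^{-\gamma}$. On any interval $[0,\tau]$ on which $\eps^\kappa G\le c$, the positive part vanishes almost everywhere. There $G'\le C_1G$, and so $G\le e^{C_1T}G(0)$. By \eqref{E0} and \eqref{small}, we can fix $\delta_0$ so small that $\eps^\kappa e^{C_1T}G(0)\le c/2$. Then the continuous function $\eps^\kappa G$ never reaches $c$, and therefore
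\[
 \|E\|_{L^\infty(0,T)}+\int_0^TD\dd t\ls G(0)\ls\cE_\eps+\eps^\beta.
\]

By \eqref{Poinc}, \eqref{coerc}, and Lemma \ref{cons},
\[
 \|\rho_\eps-\rho\|_{L^2(\Oe)}^2\ls E+\eps^2,\qquad\|\vu_\eps-V^\eps\vu\|_{L^2(\Omega)}^2\ls D+\|\omega\|^2_{L^2(\Omega)}.
\]
This bounds the first and third terms of \eqref{est}. For the second term, let $\varphi\in W_0^{1,2}(\Omega)$ be a vector field, and extend $u_k\varphi$ by zero. Since $\vc V_k^\eps-\vc e_k$ has mean zero on each cell, Poincar\'e's inequality on the cells gives
\[
 \int_\Omega(V^\eps\vu-\vu)\cdot\varphi\dd x=\sum_i\int_{Q_i}(\vc V_k^\eps-\vc e_k)\cdot\Big(u_k\varphi-\fint_{Q_i}u_k\varphi\Big)\dd x\ls\eps\|\varphi\|_{W^{1,2}(\Omega)}.
\]
Thus $\|V^\eps\vu-\vu\|_{W^{-1,2}(\Omega)}\ls\eps$, and the proof of Theorem \ref{main} is complete.\qed

\section{Adaptation for more regular densities}\label{sec:torus}

On the torus, one more derivative of $\rho$ makes Lemma \ref{spread} unnecessary and improves the rate.

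\begin{prop}\label{torus}
If $\Omega=\mathbb T^3$ and in addition $\nabla\partial_t\rho\in L^2((0,T)\times\Omega)$, then Theorem \ref{main} holds with $\beta=\min\{2,2\lambda-2\}$.
\end{prop}

\begin{proof}
In \eqref{test}, omit $\cM\alpha$ and take $\va=0$. Since $\tu=\vu$, Steps 1 and 3 in the proof of Lemma \ref{cons} hold with $\omega\equiv\eps$. In Step 2, \eqref{L1} and \eqref{alpha} now give $\partial_tr+\dv\vj=\partial_t\alpha+O(\eps)$. By Poincar\'e's inequality on the cells, $\|\partial_t\alpha\|_{L^2(\Omega)}\ls\eps\|\nabla\partial_t\rho\|_{L^2(\Omega)}$. So \eqref{Rest} holds with the new $\beta$ and the additional term $C\eps^2\|\nabla\partial_t\rho(t)\|^2_{L^2(\Omega)}$. The time integral of this term is $O(\eps^2)$. We add it to $G(0)$ and conclude as before.
\end{proof}

\begin{thebibliography}{GBNN26}

\bibitem[All90]{Allaire} G.~Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II}, Arch. Rational Mech. Anal. 113 (1990), 209--259 and 261--298.

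\bibitem[BR85]{BR} C.~Bernardi and G.~Raugel, \emph{Analysis of some finite elements for the Stokes problem}, Math. Comp. 44 (1985), 71--79.

\bibitem[FJN12]{FJN} E.~Feireisl, B.~J.~Jin, and A.~Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. 14 (2012), 717--730.

\bibitem[FN09]{FN} E.~Feireisl and A.~Novotn\'y, \emph{Singular limits in thermodynamics of viscous fluids}, Birkh\"auser, 2009.

\bibitem[FNP01]{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem[FNT10]{FNT} E.~Feireisl, A.~Novotn\'y, and T.~Takahashi, \emph{Homogenization and singular limits for the complete Navier--Stokes--Fourier system}, J. Math. Pures Appl. 94 (2010), 33--57.

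\bibitem[GBNN26]{GBNN} M.~Gahn, K.~Bhandari, \v S.~Ne\v casov\'a, and M.~Neuss-Radu, \emph{Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains}, arXiv:2606.19872 (2026).

\bibitem[GHH06]{GHH} M.~Gei\ss ert, H.~Heck, and M.~Hieber, \emph{On the equation $\dv u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order}, Oper. Theory Adv. Appl. 168, Birkh\"auser, 2006, 113--121.

\bibitem[HNO24]{HNO} R.~M.~H\"ofer, \v S.~Ne\v casov\'a, and F.~Oschmann, \emph{Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law}, arXiv:2403.12616 (2024); Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, DOI 10.4171/AIHPC/156.

\bibitem[LT13]{LT} C.~Lattanzio and A.~E.~Tzavaras, \emph{Relative entropy in diffusive relaxation}, SIAM J. Math. Anal. 45 (2013), 1563--1584.

\bibitem[Lio98]{Lions} P.-L.~Lions, \emph{Mathematical topics in fluid mechanics. Vol.~2: Compressible models}, Oxford University Press, 1998.

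\bibitem[Loz26]{Lozinski} A.~Lozinski, \emph{Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry}, arXiv:2611.21037 (2026).

\bibitem[MM96]{MPM} E.~Maru\v si\'c-Paloka and A.~Mikeli\'c, \emph{An error estimate for correctors in the homogenization of the Stokes and Navier--Stokes equations in a porous medium}, Boll. Un. Mat. Ital. A (7) 10 (1996), 661--671.

\bibitem[Mas02]{Masmoudi} N.~Masmoudi, \emph{Homogenization of the compressible Navier--Stokes equations in a porous medium}, ESAIM Control Optim. Calc. Var. 8 (2002), 885--906.

\bibitem[PW26]{PW} J.~Pan and L.~Wang, \emph{Quantitative thermoviscous Darcy limits in periodic and bounded domains}, arXiv:2610.09528 (2026).

\bibitem[San80]{SP} E.~S\'anchez-Palencia, \emph{Non-homogeneous media and vibration theory}, Lecture Notes in Physics 127, Springer, 1980.

\bibitem[She22]{Shen} Z.~Shen, \emph{Sharp convergence rates for Darcy's law}, Comm. Partial Differential Equations 47 (2022), 1098--1123.

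\bibitem[Tar80]{Tartar} L.~Tartar, \emph{Incompressible fluid flow in a porous medium: convergence of the homogenization process}, appendix to \cite{SP}.

\end{thebibliography}
\end{document}
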